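\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ap}{\mathbb{AP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbr}[1]{[\![#1]\!]}
\newcommand{\ev}[2]{\mathsf{val}(#1,#2)}
\newcommand{\nx}[1]{\langle #1\rangle}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\init}{\mathrm{in}}
\newcommand{\T}{\mathsf{tt}}
\newcommand{\F}{\mathsf{ff}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\,\mathsf{U}\,}

\begin{document}
\title{A Simulation Theorem for p-Automata and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
p-Automata are alternating automata whose inputs are Markov chains.
Much of the theory of tree automata rests on the simulation theorem, which replaces alternation by nondeterminism.
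Chatterjee and Piterman asked for such conversions for p-automata.

We introduce \emph{convex automata}: nondeterministic automata with finitely many real registers and convex constraints on their one-step expectations.
We show that every uniform B\"uchi p-automaton, and every B\"uchi p-automaton with strict obligations, is equivalent to a convex automaton with polyhedral constraints.
Conversely, every convex automaton with recursively enumerable constraints defines a projection of a weak uniform p-automaton.
With almost-sure acceptance, these automata define exactly the projections of pCTL formulas.
In particular, every computable Markov chain of bounded branching is, up to bisimilarity and hidden propositions, the only model of a pCTL formula.

We also show that the simulation theorem cannot be extended to all p-automata.
It fails for uniform co-B\"uchi automata, and for B\"uchi automata with unrestricted non-strict obligations.
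In the first case we obtain a satisfiable p-automaton that has no model of bounded branching, which is impossible for pCTL and for the modal $\mu$-calculus.
\end{abstract}

\section{Introduction}

The automata-theoretic approach to branching time uses two kinds of automata.
Alternating automata are close to logic.
Nondeterministic automata label each node of the input with one state and check the labels locally.
The simulation theorem \cite{MH84,EJ91,MS95,JW95} says that the two kinds are equally expressive.
It yields closure under projection, models of bounded branching, and an exact description of what can be said with auxiliary propositions \cite{DH00}.

For Markov chains the alternating side is in place.
Huth, Piterman, and Wagner \cite{HPW} introduced p-automata and showed that they subsume the logic pCTL \cite{HJ94}.
Chatterjee and Piterman \cite{CP} gave a semantics to all p-automata by means of obligation games.
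They concluded with two questions on these automata: whether emptiness is decidable, and how the different transition modes can be converted to one another.
The first has a negative answer, because pCTL satisfiability is undecidable \cite{CK24,CK25}.
This paper concerns the second.

A finite set of states cannot summarize a Markov chain, since a threshold tested at an ancestor may depend on the exact probability of an event far below it.
We therefore let a nondeterministic automaton label each location with a \emph{mode} from a finite set and a vector of real \emph{registers}.
A transition is a convex constraint between the registers of a location and the expected registers of its successors.
For example, to check that $a$ holds forever with probability at least $\frac12$, one register $x$ suffices.
We require that $x\geq\frac12$ initially, that $x=0$ wherever $a$ fails, and that $x$ is at most its expectation after one step.
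Liveness is expressed by a B\"uchi condition on the modes, imposed on all paths or on almost all paths.
We call these devices \emph{convex automata}.

Our first result removes alternation.
It applies to the B\"uchi p-automata that we call \emph{finitary}.
They include the uniform B\"uchi automata, and all B\"uchi automata whose obligations are strict, however these are nested.
The resulting automaton has linearly many registers and polyhedral constraints.

Our second result is a converse, and it holds for far more than polyhedra.
Every convex constraint that is given by a recursively enumerable list of linear inequalities can be enforced by pCTL with hidden propositions.
An example is the requirement that $\Pr(\X a)\cdot\Pr(\X b)\geq\Pr(\X c)^2$ at every location.
Together, the two results show that logic, alternating automata, and nondeterministic automata have the same expressive power up to projection (Theorem~\ref{thm:main}).
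They also give characteristic pCTL formulas for all computable Markov chains of bounded branching.

Our third result shows that neither restriction in the first can be dropped, whatever the number of registers and whatever the convex constraints.
A co-B\"uchi condition can force the branching of every model to be unbounded.
A least fixed point through a non-strict obligation can make unboundedly many exact probabilities matter at a single location.

\medskip\noindent{\em Related works.}
Constraints on successor distributions go back to probabilistic specifications \cite{JL91} and constraint Markov chains \cite{CDL11}, which have no registers.
Finite-state methods succeed when thresholds concern a single step \cite{ChK16,LMX16}, and for certain qualitative automata \cite{FG18}.
Our registers play the role of promised payoffs in repeated and multi-objective games \cite{APS90,CFK13}.
The description of p-automata by fixed points (Lemma~\ref{lem:fix}) is essentially known \cite{CKP15,CaP17}.
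Br\'azdil et al.\ \cite{BFKK08} proved that satisfiable pCTL formulas have models of bounded branching, and Corollary~\ref{cor:branch} extends their convexity argument.

The closest work to our second result is that of Chodil and Ku\v{c}era \cite{CK24,CK25}.
They store numbers as probabilities of path formulas and use extreme points to make all successors agree on a counter value.
We use both ideas.
Their goal is undecidability, and they do not characterize the definable classes.
Evaluating Diophantine polynomials by products of matrices is familiar from probabilistic word automata (see, e.g., \cite{Bel19}).
Our use of hidden propositions parallels Kleene's theorem on finite axiomatizability with additional predicates \cite{Kle52}.

\section{Background}

\paragraph{Markov Chains.}
As in \cite{CP}, a Markov chain $M=(S,P,L,s^\init)$ over a finite set $\ap$ has a countable set $S$ of locations, a labeling $L\colon S\to2^\ap$, and finitely many successors at each location.
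It has \emph{bounded branching} if one number bounds the number of successors of all reachable locations.
We write $\E_s[f]=\sum_tP(s,t)f(t)$.

A \emph{morphism} $h\colon N\to M$ maps locations to locations, preserves labels and the initial location, and satisfies $P_M(h(n),t)=\sum_{h(n')=t}P_N(n,n')$.
A \emph{cover} of $M$ is a tree-shaped chain with a morphism to $M$.
Thus a cover unfolds $M$ and may split each successor into finitely many pieces.
Two covers of $M$ have a common cover.
To see this, take the pairs $(n_1,n_2)$ with a common image $s$, move to a pair $(n_1',n_2')$ with common image $t$ with probability $P(n_1,n_1')P(n_2,n_2')/P(s,t)$, and unfold.
Two chains are \emph{bisimilar} \cite{LS91} if they have a common cover.

Let $\mathcal K$ be a class of chains over $\ap'\supseteq\ap$.
A chain over $\ap$ is in the \emph{projection} of $\mathcal K$ if one of its covers becomes a member of $\mathcal K$ when propositions from $\ap'\setminus\ap$ are suitably added to its labels.

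\paragraph{p-Automata.}
A p-automaton $A$ has a finite set $Q$ of states, a transition function $\delta$, and an initial condition $\varphi^\init$.
An \emph{obligation} is a term $\dbr q_{>p}$ (strict) or $\dbr q_{\geq p}$ (non-strict), where $q\in Q$ and $p\in[0,1]$ is rational.
For $q\in Q$ and $\sigma\subseteq\ap$, the formula $\delta(q,\sigma)$ is built from states, obligations, $\T$, and $\F$ by $\wedge$ and $\vee$.
The formula $\varphi^\init$ is built in the same way without free states.
Each state is \emph{accepting} or \emph{rejecting}.
The B\"uchi condition asks for infinitely many visits to accepting states.
The co-B\"uchi condition asks for finitely many visits to rejecting states.

Acceptance is defined by the following game \cite{CP}.
A position $((s,\psi),r)$ asserts that $\psi$ has value greater than $r$ at $s$.
The successors of a conjunction or disjunction are its two parts, at the same location.
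The successors of $(s,q)$ are the pairs $(t,\delta(q,L(s)))$, weighted by $P(s,t)$.
Player~0 assigns numbers in $[0,1]$ to the successors so that their minimum, maximum, or average, respectively, exceeds $r$.
Player~1 selects a successor with a positive number, and that number is the new $r$.
From $(s,\dbr q_{>p})$ the play continues as from $((s,q),p)$.
From $(s,\dbr q_{\geq p})$ it continues as from $((s,q),r')$, where Player~1 chooses $r'\in(0,p)$.
The constants $\T$ and $\F$ have values $1$ and $0$, a player who cannot move loses, and the acceptance condition decides infinite plays.
The value of $(s,\psi)$ is the supremum of the $r$ for which Player~0 wins.
The language $\lang A$ consists of the chains in which $(s^\init,\varphi^\init)$ has value $1$.

We work with an equivalent description.
For $v\in[0,1]^Q$, let $\ev\psi v$ be the result of reading a state $q$ as $v(q)$, an obligation $\dbr q_{\bowtie p}$ as $1$ if $v(q)\bowtie p$ and as $0$ otherwise, and $\wedge,\vee$ as $\min,\max$.
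For $x,y\colon S\to[0,1]^Q$ let
\[
F(x)(s,q)=\sum_tP(s,t)\,\ev{\delta(q,L(s))}{x(t)},\qquad
G(x,y)(s,q)=\begin{cases}F(x)(s,q)&q\text{ accepting},\\ F(y)(s,q)&q\text{ rejecting}.\end{cases}
\]
Both operators are monotone.
Let $u=\nu x.\mu y.G(x,y)$ for a B\"uchi automaton, and $u=\mu y.\nu x.G(x,y)$ for a co-B\"uchi automaton.
In both cases $u=F(u)$.

\begin{lemma}\label{lem:fix}
$M\in\lang A$ iff $\ev{\varphi^\init}{u(s^\init)}=1$.
The language $\lang A$ is closed under bisimilarity.
\end{lemma}

\begin{proof}
Call a position $((s,q),r)$ a \emph{claim}, and let ${\downarrow}x$ be the set of claims with $r<x(s,q)$.
For a set $W$ of claims, let $\mathrm{Pre}(W)$ be the set of claims from which Player~0 can force that the next claim is in $W$, or that she wins without another claim.
An assignment is legal for exactly the $r$ below its average, so $\mathrm{Pre}(W)$ always has the form ${\downarrow}x$.

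By induction on $\psi$, from $((t,\psi),r)$ she can force ${\downarrow}x$ if $r<\ev\psi{x(t)}$, and cannot if $r>\ev\psi{x(t)}$.
For non-strict obligations, note that all $r'\in(0,p)$ are below $x(t,q)$ iff $x(t,q)\geq p$.
Hence $\mathrm{Pre}({\downarrow}x)={\downarrow}F(x)$.
The winning region of a B\"uchi or co-B\"uchi game is the corresponding nested fixed point of $\mathrm{Pre}$ \cite{EJ91}.
All the fixed points involved have the form ${\downarrow}x$, and $\downarrow$ is an order embedding.
So the winning claims are ${\downarrow}u$, and $(s,\psi)$ has value $\ev\psi{u(s)}$.

Composition with a morphism commutes with $F$, with suprema, and with infima.
It therefore commutes with the transfinite iterations that compute $u$.
\end{proof}

Each occurrence of $q'$ in some $\delta(q,\sigma)$ is an \emph{edge} from $q$ to $q'$.
The edge is \emph{bounded} if the occurrence is inside an obligation, and \emph{free} otherwise (also when $\delta(q,\sigma)$ is just $q'$).
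An automaton is \emph{uniform} if no strongly connected component contains edges of both kinds.
It is \emph{weak} if no component contains both accepting and rejecting states, in which case the two acceptance conditions agree.
A \emph{rejecting cycle} is a cycle all of whose states are rejecting.

\begin{definition}
A B\"uchi p-automaton is \emph{finitary} if, whenever an occurrence of a non-strict obligation $\dbr q_{\geq p}$ lies on a rejecting cycle, no free edge leaving $q$ lies on a rejecting cycle.
\end{definition}

Uniform B\"uchi automata are finitary, and so are B\"uchi automata whose transitions contain only strict obligations.

\paragraph{pCTL.}
Formulas are built from propositions by Boolean connectives and rational thresholds $[\alpha]_{\bowtie p}$ on the probabilities of Next, Until, and Weak Until formulas $\alpha$.
We use the derived operators $\mathsf F$ and $\mathsf G$ and the derived threshold ${=}p$.
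Every pCTL formula is equivalent to a weak p-automaton with no obligation on a cycle \cite{HPW}.
The translation uses one state for each literal and each path subformula, and its only cycles are free self-loops for Until and Weak Until.

\section{Convex Automata}

\begin{definition}
A \emph{convex automaton} $B$ has a finite set $D$ of modes, some of them initial and some accepting, a number $k$ of registers, and for each $d\in D$ and $\sigma\subseteq\ap$ a convex set
\[
\Delta(d,\sigma)\subseteq[0,1]^k\times\big([0,1]^{1+k}\big)^D .
\]
It is \emph{polyhedral} if each $\Delta(d,\sigma)$ is given by finitely many linear inequalities with integer coefficients, strict or non-strict.
It is \emph{effective} if, besides these, we allow a recursively enumerable set of non-strict ones.
\end{definition}

Consider a tree-shaped chain in which each location $n$ carries a mode $d(n)$ and a vector $x(n)\in[0,1]^k$.
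The \emph{profile} of $n$ is
\[
\Big(x(n),\ \Big(\sum_{t\,:\,d(t)=d}P(n,t)\cdot(1,x(t))\Big)_{d\in D}\Big).
\]
The labeling is a \emph{run} if the root has an initial mode and the profile of every $n$ lies in $\Delta(d(n),L(n))$.
Under \emph{sure} acceptance, a run is accepting if every path visits accepting modes infinitely often.
Under \emph{almost-sure} acceptance, almost every path must do so.
The language $\lang B$ consists of the chains that have a cover with an accepting run.

\begin{lemma}\label{lem:closure}
Under either kind of acceptance, the language of a convex automaton is closed under bisimilarity.
Convex, effective, and polyhedral automata are each closed under intersection and projection.
\end{lemma}

\begin{proof}
Composing an accepting run with a morphism preserves profiles and acceptance.
Since two covers have a common cover, this gives the first statement.
It also lets us place runs of two automata on the same cover, so the usual product of B\"uchi automata recognizes the intersection.
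For projection, the mode guesses the hidden propositions.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For a class $\mathcal K$ of Markov chains the following are equivalent.
\begin{enumerate}
\item $\mathcal K$ is a projection of the language of a finitary B\"uchi p-automaton.
\item $\mathcal K$ is a projection of the language of a weak uniform p-automaton.
\item $\mathcal K$ is the language of a polyhedral automaton with sure acceptance.
\item $\mathcal K$ is the language of an effective automaton with sure acceptance.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[$1'$.] $\mathcal K$ is a projection of the language of a B\"uchi p-automaton with no obligation on a rejecting cycle.
\item[$2'$.] $\mathcal K$ is a projection of the class of models of a pCTL formula.
\item[$3'$.] $\mathcal K$ is the language of a polyhedral automaton with almost-sure acceptance.
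\item[$4'$.] $\mathcal K$ is the language of an effective automaton with almost-sure acceptance.
\end{enumerate}
\end{theorem}

In both lists, $2\Rightarrow1$ and $3\Rightarrow4$ are immediate from the above.
The implication $1\Rightarrow3$ follows from Theorem~\ref{thm:sim} and Lemma~\ref{lem:closure}.
The implications $4\Rightarrow3$ and $3\Rightarrow2$ are Theorems~\ref{thm:poly} and~\ref{thm:logic}.
All the translations are computable.

\section{Removing Alternation}

\begin{theorem}\label{thm:sim}
Every finitary B\"uchi p-automaton $A$ with $n$ states is equivalent to a polyhedral automaton with $6n+1$ registers and sure acceptance.
If no obligation of $A$ lies on a rejecting cycle, the same automaton is also equivalent to $A$ under almost-sure acceptance.
\end{theorem}

The automaton guesses a lower bound $x$ on $u$ and supports it by approximations that have a finite horizon.
Errors cannot be allowed to accumulate, because any error may flip an obligation.
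We therefore use two approximations in turn.
While one runs down to zero, the other supports $x$.

We first normalize $A$.
Add an accepting copy of every state.
Redirect every edge that is not on a rejecting cycle to the copy of its target, and give each copy the new transitions of its original.
A play that eventually avoids accepting states eventually uses only edges on rejecting cycles.
So the winner of every play is unchanged.
Since $A$ is finitary, we now have the following property.
\begin{itemize}
\item[(N)] If $\dbr q_{\geq p}$ occurs in a transition, then $q$ is accepting or all free edges leaving $q$ lead to accepting states.
\end{itemize}
Under the additional hypothesis of the theorem, all obligations in transitions now refer to accepting states.

In the rest of this section, ``obligation'' means one that occurs in a transition.
For a fixed $x$ we write $H_x(y)=G(x,y)$.

\begin{lemma}\label{lem:cont}
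Let $z_i=H_x^i(0)$ and $z=\sup_iz_i$.
Then $z$ is the least fixed point of $H_x$.
For every location $s$ and all large $i$, the vectors $z_i(s)$ and $z(s)$ satisfy the same obligations.
\end{lemma}

\begin{proof}
The sequence $z_i$ increases, so the truth value of each obligation at each location is eventually constant.
For a strict obligation, the eventual truth value is clearly that under $z$.

For $\dbr q_{\geq p}$ we show that $z_i(s,q)$ itself is eventually constant.
If $q$ is accepting, it is constant from $i=1$ on.
Otherwise, by (N), $z_{i+1}(s,q)$ is determined by the accepting coordinates of $z_i$ and the truth values of obligations at the successors of $s$.
These are finitely many quantities, each eventually constant.

It follows that $\ev\psi{z_i(t)}\to\ev\psi{z(t)}$ for every transition formula $\psi$.
Hence $H_x(z)=z$, and $z$ lies below every fixed point.
\end{proof}

A \emph{certificate} on a tree-shaped chain consists of functions $x,y^0,y^1\colon S\to[0,1]^Q$ and $\varepsilon\colon S\to[0,1]$ with the following properties.
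\begin{itemize}
\item[(C1)] $\ev{\varphi^\init}{x(s^\init)}=1$.
\item[(C2)] $x\leq F(x)$, \ $y^j\leq H_x(y^j)$ for $j=0,1$, \ and $\E_s[\varepsilon]\leq\varepsilon(s)/2$ for all $s$.
\item[(C3)] For every $s$ there is $j$ such that $y^j(s)\geq x(s)-\varepsilon(s)$ in all coordinates and $y^j(s)$ satisfies every obligation that $x(s)$ satisfies.
\item[(C4)] On every path, each of $y^0$ and $y^1$ is infinitely often the zero vector.
\end{itemize}

\begin{lemma}\label{lem:cert}
A tree-shaped chain is in $\lang A$ iff it has a certificate.
If all obligations refer to accepting states, this remains true when (C4) is required only of almost every path.
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$\Leftarrow$]
Let $z$ be the least fixed point of $H_x$.
We first show that $y^j\leq z$.
If $y^j(t)\leq z(t)$ at all successors $t$ of $s$, then $y^j(s)\leq H_x(y^j)(s)\leq H_x(z)(s)=z(s)$.
So a location with $y^j(s)\not\leq z(s)$ starts an infinite path of such locations.
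On this path $y^j$ never vanishes, contrary to (C4).

In the almost-sure case we argue as follows.
We have $y^j\leq F(x)=z$ on accepting states, so $z(t)$ satisfies every obligation that $y^j(t)$ satisfies.
Put $\eta_j(s)=\max_q(y^j(s,q)-z(s,q))^+$.
Then $\ev\psi{y^j(t)}\leq\ev\psi{z(t)}+\eta_j(t)$ for every transition formula $\psi$, and so $\eta_j(s)\leq\E_s[\eta_j]$.
From every location, a zero of $y^j$ is reached almost surely.
Optional stopping gives $\eta_j=0$.

Now put $\eta(s)=\max_q(x(s,q)-z(s,q))^+$.
By (C3), $\eta\leq\varepsilon$, and $z(t)$ satisfies every obligation that $x(t)$ satisfies.
As $x\leq F(x)=H_x(x)$, we get $\eta(s)\leq\E_s[\eta]$ in the same way.
Iterating $i$ times and using (C2) gives $\eta(s)\leq2^{-i}$ for every $i$.
Thus $x\leq\mu y.G(x,y)$, and hence $x\leq u$.
By (C1) and Lemma~\ref{lem:fix}, the chain is accepted.

\item[$\Rightarrow$]
Take $x=u$ and $\varepsilon(s)=2^{-\mathrm{depth}(s)}$.
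The least fixed point of $H_u$ is $u$.
Let $z_i$ be as in Lemma~\ref{lem:cont}.
We define depths $T_0=0<T_1=1<T_2<\cdots$.
Given $T_{i+1}$, there are finitely many locations of smaller depth.
By Lemma~\ref{lem:cont}, there is $K_i$ such that $z_{K_i}$ meets the requirement of (C3) at all of them.
Let $T_{i+2}=T_{i+1}+K_i+1$ and
\[
w_i(s)=\begin{cases}
0&\mathrm{depth}(s)<T_i,\\
z_{K_i}(s)&T_i\leq\mathrm{depth}(s)<T_{i+1},\\
z_{\max(K_i-l,0)}(s)&\mathrm{depth}(s)=T_{i+1}-1+l,\ l\geq1.
\end{cases}
\]
From $z_l\leq z_{l+1}=H_u(z_l)$ we get $w_i\leq H_u(w_i)$.
Let $y^j$ be the supremum of the $w_i$ with $i\equiv j\pmod2$.
Then (C1)--(C3) hold.
For each $i\equiv j\pmod 2$, the function $y^j$ vanishes at depth $T_{i+2}-1$.
This gives (C4).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The registers hold $x,y^0,y^1,\varepsilon$.
The \emph{type} of a vector in $[0,1]^Q$ records how its coordinates compare with one another, with $0$, and with the thresholds of $A$.
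A mode consists of types for the three vectors, the index $j$ in (C3), and a bit $c$.
Its constraints require that the vectors have these types.

On the vectors of one type, $\ev\psi\cdot$ is a fixed coordinate or a constant.
Hence $F(x)(s,q)$ and $F(y^j)(s,q)$ are linear functions of the profile of $s$, and (C2) and (C3) are polyhedral constraints.
The initial modes are those whose type for $x$ gives (C1).
A mode is accepting if $y^c=0$.
The successors of an accepting mode must have bit $1-c$, and the successors of other modes must have bit $c$.
This is expressed by setting the probability of the remaining modes to $0$.
Acceptance now expresses (C4), and we conclude by Lemmas~\ref{lem:fix} and~\ref{lem:cert}.
\end{proof}

\section{Expressive Completeness}

\subsection{From Effective to Polyhedral Automata}

We use the theorem of Matiyasevich, Robinson, Davis, and Putnam \cite{Mat93}.
It states that for every recursively enumerable $R\subseteq\mathbb N^m$ there is an integer polynomial $J$ such that $a\in R$ iff $J(a,w)=0$ for some tuple $w$ of natural numbers.

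\begin{lemma}\label{lem:dio}
Let $R\subseteq\mathbb Z^m\times\mathbb Z$ be recursively enumerable.
There are integer polynomials $g_0,\dots,g_m$ in some number $r$ of variables with the following property.
A point $v\in[0,1]^m$ satisfies $a\cdot v\leq b$ for all $(a,b)\in R$ iff the polynomial $g_v=g_0+\sum_iv_ig_i$ is nonnegative on $\mathbb N^r$.
\end{lemma}

\begin{proof}
Choose $J(a',a'',b',b'',w)$ that has a zero in $w$ iff $(a'-a'',b'-b'')\in R$, with all variables ranging over $\mathbb N$.
Let
\[
g_v=b'-b''-(a'-a'')\cdot v+\Big(b''+\sum_ia'_i\Big)J^2 .
\]
Where $J\neq0$ we have $J^2\geq1$, and so $g_v\geq0$.
Where $J=0$, the values of $g_v$ are exactly the numbers $b-a\cdot v$ with $(a,b)\in R$.
\end{proof}

\begin{theorem}\label{thm:poly}
Every effective automaton is equivalent to a polyhedral automaton with the same kind of acceptance.
\end{theorem}

Each location starts an infinite test of its own profile and continues one inherited test.
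It hands the two tests to different successors, so the number of registers stays fixed.

\begin{proof}
Apply Lemma~\ref{lem:dio} to the enumerable part of each $\Delta(d,\sigma)$.
All the resulting polynomials $g_v^{d,\sigma}$ lie in one space $\mathcal P$ of real polynomials of bounded degree in $r$ variables.
The shifts $(S_lp)(w)=p(w+e_l)$, where $e_1,\dots,e_r$ are the unit vectors, are linear maps of $\mathcal P$.
Let $C\subseteq\mathcal P$ be the cube of polynomials with coefficients in $[-1,1]$.
Choose a rational $\theta>0$ such that $\theta S_lC\subseteq C$ for all $l$, and $\theta g_v^{d,\sigma}\in C$ for all $d,\sigma,v$.

Extend each mode by a tag in $\{0,\dots,r\}$.
Add registers that hold a polynomial $p_n\in C$, rescaled affinely to $[0,1]$.
Initial and accepting modes are inherited.
The old profile $v$ of a location is a linear function of the new one.
At a location $n$ with old mode $d$ and label $\sigma$, we keep the finitely many explicit inequalities of $\Delta(d,\sigma)$ and add the following constraints.
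\begin{itemize}
\item $p_n(0)\geq0$, and each tag has probability $1/(r+1)$ among the successors.
\item The average of $p_t$ over the successors $t$ with tag $l\geq1$ is $\theta S_lp_n$.
\item The average of $p_t$ over the successors $t$ with tag $0$ is $\theta g_v^{d,\sigma}$.
\end{itemize}
These constraints are linear, because the tags have fixed probabilities.

Consider a run of the new automaton.
The number $p_n(w+e_l)$ is a positive combination of numbers $p_t(w)$.
By induction on the sum of the entries of $w$, we get $p_n(w)\geq0$ for all locations $n$ and all $w\in\mathbb N^r$.
By the last constraint, $g_v^{d,\sigma}$ is nonnegative on $\mathbb N^r$.
So $v\in\Delta(d,\sigma)$, and we have a run of the old automaton.

Conversely, take a run of the old automaton.
Split every successor into $r+1$ equal pieces, one for each tag.
Put the zero polynomial at the root, and give each piece exactly the polynomial prescribed for its tag.
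All these polynomials lie in $C$ and are nonnegative on $\mathbb N^r$.
Acceptance is preserved in both directions.
\end{proof}

\subsection{From Polyhedral Automata to Logic}

\begin{theorem}\label{thm:logic}
The language of a polyhedral automaton with almost-sure acceptance is a projection of the class of models of a pCTL formula.
With sure acceptance, it is a projection of the language of a weak uniform p-automaton.
\end{theorem}

\begin{proof}
For a Boolean combination $\varphi$ of propositions, let $\nx\varphi$ denote the probability of $\X\varphi$ at the current location.
We describe a formula $\Phi$ that is to hold everywhere.
All propositions introduced below are hidden.

\emph{Modes and registers.}
There is a proposition for each mode, and exactly one of them holds.
There are propositions $\ell_0,\ell_1,\ell_2$, exactly one of which holds, and we require $\ell_h\to[\X\ell_{h+1}]_{\geq1}$ with indices modulo $3$.
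Register $i$ is represented by $\nx{a_i}$ for a proposition $a_i$.

\emph{Registers of successors.}
Take a proposition $g$.
For each mode $d$, register $i$, and literal $\gamma\in\{g,\neg g\}$, take a proposition $f=f_{d,i,\gamma}$.
For each $h$ we require
\[
\ell_h\to\Big[\big(\ell_h\vee(\ell_{h+1}\wedge d\wedge\gamma)\big)\U\big((\ell_{h+1}\wedge f\wedge\neg\gamma)\vee(\ell_{h+2}\wedge a_i)\big)\Big]_{=1/2}.
\]
The Until formula is decided within two steps.
At a location $n$ the requirement says that
\begin{equation}\label{eq:two}
\sum_{t\models d\wedge\gamma}P(n,t)\,x_i(t)+\nx{f\wedge\neg\gamma}=\tfrac12 .
\end{equation}
Summing over $\gamma$, every coordinate of the profile becomes an affine function of numbers $\nx\varphi$.

\emph{Equalities.}
Let $\varphi$ and $\psi$ be mutually exclusive.
To enforce $\nx\varphi=\nx\psi$, take a fresh proposition $b$ that excludes both, and require $[\X(\varphi\vee b)]_{=1/2}$ and $[\X(\psi\vee b)]_{=1/2}$.
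Conversely, if both numbers equal $c$, then $0\leq\frac12-c\leq1-2c$, so there is room for $b$.

\emph{Inequalities.}
By using $\nx{\neg\varphi}=1-\nx\varphi$ and repeating terms, each inequality of each $\Delta(d,\sigma)$ takes the form $\frac1K\sum_{j=1}^K\nx{\varphi_j}\bowtie c$ with $c$ rational.
Take fresh propositions $\pi_1,\dots,\pi_K$, exactly one of which holds.
Enforce $\nx{\varphi_j\wedge\pi_l}=\nx{\varphi_j\wedge\pi_{l'}}$ for all $j$ and all $l\neq l'$.
The inequality is then equivalent to $[\X\bigvee_j(\varphi_j\wedge\pi_j)]_{\bowtie c}$, read as a constant if $c\notin[0,1]$.
We require it at the locations with mode $d$ and label $\sigma$.

Let $\Psi$ say that the root has an initial mode and that $[\mathsf G\,\Phi]_{\geq1}$ holds.
Every tree-shaped model of $\Psi$ carries a run.
Conversely, given a run, we build a cover that satisfies $\Psi$ from the root down.
At each location we split the successors into finitely many pieces, which inherit their modes and registers.
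First make $g$ true on half of each successor, and give $a_i$ the probability $x_i$.
The sum in \eqref{eq:two} is then at most $\frac12=\nx{\neg\gamma}$, so we can place $f$.
Next choose each family $\pi_1,\dots,\pi_K$ uniformly and independently of the earlier propositions.
Finally place the propositions $b$.

Let $\mathit{acc}$ be the disjunction of the accepting modes.
Almost-sure acceptance is expressed by $[\mathsf G\,[\mathsf F\,\mathit{acc}]_{\geq1}]_{\geq1}$.
For sure acceptance, take a rejecting state $q$ and an accepting state $q'$ with
\[
\delta(q,\sigma)=\begin{cases}\T&\sigma\models\mathit{acc},\\ \dbr q_{\geq1}&\text{otherwise},\end{cases}
\qquad\qquad\delta(q',\sigma)=q'\wedge\dbr q_{\geq1}.
\]
The locations where $q$ has value $1$ form the least set that contains the locations satisfying $\mathit{acc}$ and every location whose successors are all in the set.
These are the locations from which every path meets $\mathit{acc}$.
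So $\dbr{q'}_{\geq1}$ expresses sure acceptance.
Its conjunction with the automaton of $\Psi$ is weak and uniform.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
We now apply it to single chains.
A chain of bounded branching is \emph{computable} if its locations are the natural numbers, its initial location is $0$, and from $n$ we can compute the label $L(n)$, a list $t_1(n),\dots,t_b(n)$ of possible successors, and arbitrarily precise approximations of their probabilities $p_1(n),\dots,p_b(n)$.

\begin{corollary}\label{cor:char}
For every computable Markov chain $M$ of bounded branching there is a pCTL formula whose projection consists exactly of the chains bisimilar to $M$.
\end{corollary}

\begin{proof}
We build an effective automaton with two registers and modes $0,\dots,b$.
Mode $0$ is initial and all modes are accepting.
Let $v_n=(2^{-n},4^{-n})$.
Let $w_n$ be the profile with first component $v_n$, zero in mode $0$, and $p_d(n)\cdot(1,v_{t_d(n)})$ in mode $d\geq1$.
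Let $Z$ be the face of the cube on which the first component is $(0,0)$.
Take $\Delta(d,\sigma)$ to be the convex hull of the compact set $Z\cup\{w_n\mid L(n)=\sigma\}$.
For $d=0$, also require that the first component is $v_0$.

The hull is the intersection of the closed rational half-spaces that contain it in their interior.
We can enumerate these.
Indeed, a strict inequality that holds on $Z$ holds at $w_n$ for all $n$ beyond a computable bound, and the finitely many remaining checks are semi-decidable.

The unfolding of $M$ has the obvious run.
Conversely, in any run all register vectors lie in the convex hull of $(0,0),v_0,v_1,\dots$.
These points lie on a parabola, so each is extreme.
Hence a location with vector $v_n$ has profile $w_n$ and label $L(n)$, and all its successors of mode $d$ have vector $v_{t_d(n)}$.
So the run defines a morphism to $M$.
Now apply Lemma~\ref{lem:closure} and Theorem~\ref{thm:main}.
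\end{proof}

\section{Limits of Nondeterminism}

In this section convex automata are arbitrary and may have either kind of acceptance.
Both lower bounds rest on the fact that such an automaton sees only boundedly many averages at each location.

\begin{lemma}\label{lem:reweight}
Let $B$ have modes $D$ and $k$ registers, and let $\kappa=|D|(k+1)+1$.
Suppose that a tree $N$ carries an accepting run.
Then there is a map $\xi$ from its locations to $\mathbb R^\kappa$ with the following property.
If $P'$ is a nonnegative weighting of the edges of $N$ with $\sum_tP'(n,t)\xi(t)=\E_n[\xi]$ for every $n$, then $P'$ defines a Markov chain in $\lang B$.
\end{lemma}

\begin{proof}
Let $\xi(t)$ have one block of $k+1$ coordinates for each mode.
The block of $d(t)$ is $(1,x(t))$ and the other blocks are zero.
Then $P'$ is stochastic and all profiles are preserved.
No path is added, so sure acceptance is preserved.

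For almost-sure acceptance we use the last coordinate.
Choose depths $0=T_0<T_1<\cdots$ such that, from each location of depth $T_i$, an accepting mode is visited at a depth in $(T_i,T_{i+1}]$ with probability at least $\frac12$.
For $t$ of depth in $(T_i,T_{i+1}]$, let the last coordinate be the probability of visiting an accepting mode between $t$ and depth $T_{i+1}$, inclusive.
By backward induction, these probabilities are the same under $P'$.
So the bounds $\frac12$ persist, and accepting modes are almost surely visited infinitely often.
\end{proof}

Carath\'eodory's theorem for cones lets us choose $P'$ with at most $\kappa$ positive weights at each location.

\begin{corollary}\label{cor:branch}
A convex automaton with a nonempty language accepts a chain of bounded branching.
By Theorem~\ref{thm:sim}, so does a finitary B\"uchi p-automaton with a nonempty language.
\end{corollary}

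\subsection{Co-B\"uchi Automata}

Let $A_0$ be the co-B\"uchi automaton over $\{\mathit{bad}\}$ with initial condition $\dbr w_{\geq1}$ and
\[
\delta(w,\sigma)=w\wedge a,\qquad\delta(a,\sigma)=w\vee c,\qquad\delta(c,\sigma)=o,\qquad
\delta(o,\sigma)=\begin{cases}\F&\mathit{bad}\in\sigma,\\ \T&\text{otherwise}.\end{cases}
\]
Only $a$ is rejecting.
The \emph{risk} $r(s)$ is the probability that the successor of $s$ is bad, so $u(s,c)=1-r(s)$.
Intuitively, Player~1 waits in $w$ and attacks by moving to $a$.
After each attack, Player~0 may end the play at the risk of the next location.
She loses if she is attacked infinitely often.

\begin{theorem}\label{thm:cobuchi}
There is a uniform co-B\"uchi p-automaton whose language is nonempty and contains no chain of bounded branching.
No convex automaton is equivalent to $A_0$.
\end{theorem}

\begin{proof}
We first make small risks rare.
Let $B_0$ be the automaton with registers $\alpha,\beta,r,\rho$ whose modes record whether a location is the root and whether it is bad.
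All modes are accepting.
It requires that $r$ is the risk, that $\alpha=\beta=1$ at the root, that $\rho\, r\geq\alpha^2$ at all other locations, and that everywhere
\[
\beta\geq\alpha^2,\qquad\E_s[\alpha]=\alpha(s)/2,\qquad\E_s[\beta]=\beta(s)/4,\qquad\E_s[\rho]\leq\beta(s).
\]
These constraints define closed convex semialgebraic sets.
Their valid rational inequalities are decidable by Tarski's theorem, so $B_0$ is effective.
By the equality case of Jensen's inequality, $\alpha=2^{-n}$ and $\beta=4^{-n}$ at depth $n$.
Morphisms preserve risks.
So at every reachable location $s$ of a chain in $\lang{B_0}$, all successors have positive risk and
\begin{equation}\label{eq:rare}
\E_s[1/r]\leq4 .
\end{equation}
We show that $\lang{A_0}\cap\lang{B_0}$ is nonempty and has no member of bounded branching.

\begin{itemize}
\item
Build a tree whose root has risk $1$.
A location $s$ of depth $n$ has successors of risk $2^{-i}$ with total probability $4^{-i}$, for $1\leq i\leq n+1$.
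Its remaining successors have risk $1$.
Independently, a successor is bad with probability $r(s)$.
Then $\E_s[1/r]\leq2$, and $\rho=\alpha^2/r$ gives a run of $B_0$.

Fix $i\geq1$, and let $\gamma$ be the infimum of $u(s,w)$ over the locations of depth at least $i$.
At these locations $u(s,a)\geq\gamma'$, where $\gamma'=\gamma+4^{-i}(1-2^{-i}-\gamma)^+$.
Raising $u(s,w)$ to at least $\gamma'$ at these locations yields a post-fixed point of $G(\cdot,u)$.
Since $u$ is the greatest one, $\gamma\geq\gamma'$, that is, $\gamma\geq1-2^{-i}$.
Thus $u(s,w)$ and $u(s,a)$ are at least $1-2^{-i}$ at all depths from $i$ on.
By backward induction, this also holds at the root.
As $i$ is arbitrary, $A_0$ accepts.

\item
Let $M\in\lang{B_0}$ have branching at most $b$.
For $\lambda>0$, let $m_\lambda(s)$ be the probability that the successor of $s$ has risk at most $\lambda$.
Consider a path $s_0s_1\cdots$ from $s^\init$.
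List the risks of the successors of each $s_i$ as a $b$-tuple, padded with ones, and pass to a subsequence on which these tuples converge.
Take a rational $\lambda\in(0,1)$ below all nonzero coordinates of the limit.
By \eqref{eq:rare}, $P(s,t)\leq4r(t)$.
So $m_\lambda(s_i)\to0$ along the subsequence.

Hence, for some fixed $\lambda$, the event $\Omega=\{\liminf_im_\lambda(s_i)=0\}$ has positive probability.
Let $\omega(s)$ be its probability from $s$, so that $\omega(s)=\E_s[\omega]$.
Define $y(s,w)=1-\lambda\omega(s)$, $y(s,c)=1-r(s)$, and $y(s,a)=y(s,o)=1$.
Let $x$ be the greatest fixed point of $G(\cdot,y)$.
Then $x(s,c)=y(s,c)$, and
\[
x(s,a)=\E_s[\max(1-\lambda\omega,1-r)]\leq1-\lambda\omega(s)+m_\lambda(s).
\]
For $\eta>0$, let $\tau$ be the first positive time at which $m_\lambda\leq\eta$.
It is finite on $\Omega$.
Unfolding $x(s,w)=\E_s[\min(x(\cdot,w),x(\cdot,a))]$ along the paths from $s$ up to time $\tau$ gives
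\[
x(s,w)\leq1+\eta-\lambda\,\E\big[\omega(s_\tau)\,;\,\tau<\infty\big]=1+\eta-\lambda\omega(s).
\]
So $x\leq y$, and therefore $u\leq y$.
In particular $u(s^\init,w)<1$, and $A_0$ rejects $M$.
\end{itemize}

By Lemma~\ref{lem:closure} and Corollary~\ref{cor:branch}, no convex automaton is equivalent to $A_0$.
By Theorem~\ref{thm:main}, $\lang{B_0}$ is the projection of a pCTL formula.
The conjunction of its automaton with $A_0$ has no obligation on a cycle and proves the first statement.
\end{proof}

The dual of $A_0$ is a finitary B\"uchi automaton, and it recognizes the complement of $\lang{A_0}$ \cite{CP}.
So convex automata are not closed under complementation.

\subsection{Non-strict Obligations on Rejecting Cycles}

\begin{theorem}\label{thm:nonstrict}
There is a p-automaton with no accepting states that is not equivalent to any convex automaton.
\end{theorem}

\begin{proof}
The letters are $\mathit{dead}$, $\mathit{entry}$, and three \emph{hub} letters $\mathit{top}$, $\mathit{bot}$, $\mathit{go}$.
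The automaton $A_1$ has states $\mathit{all},\mathit{end},w,f,g$ and initial condition $\dbr{\mathit{all}}_{\geq1}$.
Write $b=\dbr f_{\geq1/2}$.
The transitions other than $\F$ are the following, where $\mathit{hub}$ stands for any hub letter.
\[
\begin{array}{lll}
\delta(\mathit{all},\mathit{hub})=\mathit{end}\vee(b\wedge\mathit{all})\quad&\delta(\mathit{all},\mathit{entry})=\mathit{all}\quad&\delta(\mathit{end},\mathit{dead})=\T\\
\delta(w,\mathit{hub})=b\vee w&\delta(w,\mathit{entry})=w\\
\delta(f,\mathit{entry})=g&\delta(g,\mathit{top})=\T&\delta(g,\mathit{go})=b\vee w
\end{array}
\]
Here $u$ is the least fixed point of $F$.

Suppose that $B$ is equivalent to $A_1$, and let $\kappa$ be as in Lemma~\ref{lem:reweight}.
Put $m=\kappa+2$ and $W_i=i/(m+i)$, so that
\begin{equation}\label{eq:w}
W_i=\frac i{2m}+\frac{m-i}{2m}\,W_i .
\end{equation}
The chain $M$ has one hub for each hub letter, entries $e_0,\dots,e_{m-1}$, and a dead sink.
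It starts at a hub.
Each hub moves to the sink with probability $\frac12$ and to each entry with probability $\frac1{2m}$.
The entry $e_i$ moves to $\mathit{go}$, $\mathit{top}$, and $\mathit{bot}$ with probabilities $\frac12$, $\frac{1-W_i}2$, and $\frac{W_i}2$.

The state $w$ has the same value $U$ at all hubs.
If $b$ holds at $e_0,\dots,e_{i-1}$, then $U\geq\frac i{2m}+\frac{m-i}{2m}U$, so $U\geq W_i$ by \eqref{eq:w}.
Then $u(e_i,f)=\frac{1-W_i}2+\frac U2\geq\frac12$.
By induction, $b$ holds at all entries.
Since the sink is reached almost surely, $M\in\lang{A_1}$.
Take a cover $N$ of $M$ with an accepting run of $B$, and take $\xi$ from Lemma~\ref{lem:reweight}.
An entry of $N$ has \emph{index} $i$ if its image is $e_i$.

\emph{Finding an index that $B$ does not guard.}
For a hub $n$ of $N$, let $\xi_i(n)$ be the sum of $P(n,t)\xi(t)$ over its successors $t$ of index $i$.
The space $K_n=\{c\in\mathbb R^m\mid\sum_ic_i\xi_i(n)=0\}$ has codimension at most $\kappa$.
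Call $j\in\{1,\dots,\kappa+1\}$ \emph{guarded} at $n$ if $c_0+\dots+c_{j-1}=0$ for all $c\in K_n$.
These $\kappa+1$ functionals are independent, so at every hub some $j$ is unguarded.

Let $R_j(n)$ be the set of hubs reachable from $n$ through entries of index at least $j$ only, including $n$ itself.
We claim that there are $j$ and $n^*$ such that, for every $n\in R_j(n^*)$, the set $R_j(n)$ contains a hub at which $j$ is unguarded.
Suppose not.
Starting from the root $n_0$, choose successively $n_j\in R_j(n_{j-1})$ such that $j$ is guarded throughout $R_j(n_j)$.
The hub $n_{\kappa+1}$ lies in all the sets $R_j(n_j)$.
So every $j$ is guarded there, a contradiction.

\emph{Changing the probabilities.}
Fix such $j$ and $n^*$, and let $R=R_j(n^*)$.
At each $n\in R$ where $j$ is unguarded, choose $c\in K_n$ with $c_0+\dots+c_{j-1}<0$ and all $|c_i|<1$.
Multiply the probabilities of the successors of index $i$ by $1+c_i$.
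By Lemma~\ref{lem:reweight}, the resulting chain $N'$ is in $\lang B$.
It has the same edges as $N$.

For $n\in R$, let $V(n)$ be the probability in $N'$ of reaching an entry of index less than $j$.
Let $p(n)\leq\frac j{2m}$ be the probability of doing so in one step.
With probability $\frac12-p(n)$ the path moves instead to an entry of index at least $j$, and from there to $R$.
By \eqref{eq:w},
\[
p(n)+\big(\tfrac12-p(n)\big)W_j\leq W_j,
\]
with strict inequality at the modified hubs.
Reachability probabilities are least solutions of their equations, so $V\leq W_j$ on $R$.
If $V(n)=W_j$, then equality holds throughout $R_j(n)$ and no hub there is modified.
By the claim, it follows that $V<W_j$ on all of $R$.

\emph{$A_1$ rejects $N'$.}
We define a function $z$.
At $n\in R$, let $z(n,w)=V(n)$, and let $z(n,g)$ be $1$, $0$, or $V(n)$ for the letters $\mathit{top}$, $\mathit{bot}$, and $\mathit{go}$, respectively.
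At an entry $e$ of index $i\geq j$ whose parent is in $R$, let $z(e,w)=\E_e[V]$ and
\[
z(e,f)=\E_e[z(\cdot,g)]<\frac{1-W_i}2+\frac{W_j}2\leq\frac12 .
\]
At dead locations let $z$ be $0$ on $w$ and $f$.
Let all other values be $1$.
Then $F(z)\leq z$, so $u\leq z$.
Thus $b$ fails at the successors of $n^*$ of index $j$.
But $\mathit{all}$ has value $1$ at the root only if $b$ holds at every entry.
So $N'\in\lang B\setminus\lang{A_1}$, a contradiction.
\end{proof}

\section{Conclusions and Future Work}

Convex automata are a nondeterministic counterpart of p-automata.
Up to projection, the effective ones coincide with finitary B\"uchi p-automata under sure acceptance, and with pCTL under almost-sure acceptance.
Unlike for tree automata, the correspondence does not extend to all alternating automata.
Both the co-B\"uchi condition and unrestricted non-strict obligations need more than any fixed number of real registers.

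Our lower bounds use inputs whose branching exceeds a bound that depends on the automaton.
We do not know whether alternation can be removed from all p-automata, with a parity condition on the modes, once the branching of the inputs is fixed.
It would also be interesting to find the least number of registers for which emptiness of polyhedral automata is undecidable, and to characterize the projections of arbitrary p-automata.

\begin{thebibliography}{99}\small

\bibitem{APS90} D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1990.

\bibitem{Bel19} P.~C. Bell. Polynomially ambiguous probabilistic automata on restricted languages. In \emph{ICALP}, 2019.

\bibitem{BFKK08} T.~Br\'azdil, V.~Forejt, J.~K\v{r}et\'insk\'y, and A.~Ku\v{c}era. The satisfiability problem for probabilistic CTL. In \emph{LICS}, 2008.

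\bibitem{CDL11} B.~Caillaud, B.~Delahaye, K.~G. Larsen, A.~Legay, M.~L. Pedersen, and A.~Wasowski. Constraint Markov chains. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{CKP15} P.~Castro, C.~Kilmurray, and N.~Piterman. Tractable probabilistic $\mu$-calculus that expresses probabilistic temporal logics. In \emph{STACS}, 2015.

\bibitem{CaP17} C.~Cauli and N.~Piterman. Equivalence of probabilistic $\mu$-calculus and p-automata. In \emph{CIAA}, 2017.

\bibitem{ChK16} S.~Chakraborty and J.-P. Katoen. On the satisfiability of some simple probabilistic logics. In \emph{LICS}, 2016.

\bibitem{CP} K.~Chatterjee and N.~Piterman. Obligation Blackwell games and p-automata. arXiv:1206.5174, 2012.

\bibitem{CFK13} T.~Chen, V.~Forejt, M.~Kwiatkowska, A.~Simaitis, and C.~Wiltsche. On stochastic games with multiple objectives. In \emph{MFCS}, 2013.

\bibitem{CK24} M.~Chodil and A.~Ku\v{c}era. The finite satisfiability problem for PCTL is undecidable. In \emph{LICS}, 2024.

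\bibitem{CK25} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. In \emph{ICALP}, 2025. arXiv:2504.19207.

\bibitem{DH00} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski. \emph{J. Symbolic Logic} 65, 2000.

\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem{FG18} P.~Fournier and H.~Gimbert. Alternating nonzero automata. In \emph{CONCUR}, 2018. arXiv:1802.04067.

\bibitem{HJ94} H.~Hansson and B.~Jonsson. A logic for reasoning about time and reliability. \emph{Formal Aspects Comput.} 6, 1994.

\bibitem{HPW} M.~Huth, N.~Piterman, and D.~Wagner. p-Automata: new foundations for discrete-time probabilistic verification. In \emph{QEST}, 2010.

\bibitem{JW95} D.~Janin and I.~Walukiewicz. Automata for the modal $\mu$-calculus and related results. In \emph{MFCS}, 1995.

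\bibitem{JL91} B.~Jonsson and K.~G. Larsen. Specification and refinement of probabilistic processes. In \emph{LICS}, 1991.

\bibitem{Kle52} S.~C. Kleene. Finite axiomatizability of theories in the predicate calculus using additional predicate symbols. \emph{Mem. Amer. Math. Soc.} 10, 1952.

\bibitem{LMX16} K.~G. Larsen, R.~Mardare, and B.~Xue. Probabilistic mu-calculus: decidability and complete axiomatization. In \emph{FSTTCS}, 2016.

\bibitem{LS91} K.~G. Larsen and A.~Skou. Bisimulation through probabilistic testing. \emph{Inform. and Comput.} 94, 1991.

\bibitem{Mat93} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoret. Comput. Sci.} 32, 1984.

\bibitem{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theoret. Comput. Sci.} 141, 1995.

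\end{thebibliography}
\end{document}
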